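\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{The exact number of regular simplices beyond half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S^k_d(n)$ be the largest number of regular $(k-1)$-simplices spanned by $n$ points in $\RR^d$. Exact results were known for $k\leq d/2$, where the problem is of Tur\'an type. We determine $S^k_d(n)$ exactly for even $d$, $d/2<k\leq d-12$ and large $n$, and we show that the extremal sets lie on $d/2$ orthogonal circles. For all sufficiently large even $d$ the same holds for every $k$ with $d/2<k<d$, and for $k=d$ when $2d$ divides $n$. At $k=d+1$ the behavior changes: the exponent drops from $d/2$ to at most $(1/2-c)d$, where $c>0$ is an absolute constant. The proofs combine polynomial partitioning, trace inequalities for tangent spaces, and entropy.
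\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
In 1946 Erd\H{o}s~\cite{Er46} asked how often a single distance can occur among $n$ points. In dimension $d\geq4$ a construction of Lenz puts a positive fraction of all pairs at the same distance, and Swanepoel~\cite{Sw09} proved that all large extremal sets are of this type. Erd\H{o}s and Purdy~\cite{EP75,EP76} raised the corresponding question for simplices. A regular $(k-1)$-simplex consists of $k$ points with all distances equal. We write $N_k(X)$ for the number of such simplices, of all sizes, in a finite set $X$, and $S^k_d(n)$ for the maximum of $N_k(X)$ over $n$-point sets $X\subseteq\RR^d$.

A \emph{Lenz system} in $\RR^{2r}$ is a set of $r$ circles that have a common center and radius and lie in pairwise orthogonal planes. For $k\leq r$, points spread over a Lenz system span $\Omega(n^k)$ regular simplices, so hypergraph Tur\'an theory applies.

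\begin{theorem}[Clemen--Dumitrescu--Liu~\cite{CDL}]
\label{thm:CDL}
Let $r\geq k\geq3$ be fixed. Then $S^k_{2r}(n)=\binom rk(n/r)^k+\Theta(n^{k-1})$. If an $n$-point set in $\RR^{2r}$ spans $S^k_{2r}(n)-o(n^k)$ regular $(k-1)$-simplices, then there is a Lenz system each of whose circles contains $n/r+o(n)$ of its points.
\end{theorem}

The same paper determines $S^k_{2r}(n)$ for large $n$ as the optimum over Lenz systems. Clemen and Liu~\cite{CL} proved the odd-dimensional counterpart $S^k_{2r+1}(n)=\binom rk(n/r)^k+\Theta(n^{k-2/3})$, again for $k\leq r$.

For $k>d/2$ only $o(n^k)$ of the $k$-subsets can be regular, and much less is known, even for a fixed side length. Erd\H{o}s and Purdy, and later Agarwal and Sharir~\cite{AS02}, conjectured that for even $d\geq4$ and $k\leq d$ there are $O(n^{d/2})$ congruent copies of any $k$-vertex simplex. Agarwal and Sharir proved this up to a factor $n^\eps$ in small dimensions. Frankl and Kupavskii~\cite{FK} did so for $k=d/2+1$, and in general they obtained $O(n^{5d/8+k/8+\eps})$. Their bound for similar copies, which improves on~\cite{AAPS07}, is larger by a factor $n^2$.

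We obtain the exact answer for regular simplices in almost all of this range when $d$ is even. Let $d_0$ be a sufficiently large absolute constant. Call $(d,k)$ \emph{admissible} if
\[d=2r,\qquad r<k\leq d,\qquad\text{and}\qquad k\leq d-12\ \text{ or }\ d\geq d_0.\]
Put $p(m)=m$ if $4\mid m$ and $p(m)=m-1$ otherwise. Writing $[z^k]$ for the coefficient of $z^k$, define
\[F_k(n_1,\dots,n_r)=[z^k]\prod_{i=1}^r\bigl(1+n_iz+p(n_i)z^2\bigr).\]

\begin{theorem}
\label{thm:exact}
Let $(d,k)$ be admissible and let $n$ be sufficiently large.
\begin{enumerate}[(i)]
\item If $k<d$, then $S^k_d(n)=\max_{n_1+\dots+n_r=n}F_k(n_1,\dots,n_r)$.
\item We have $S^k_d(n)\leq[z^k]\bigl(1+\frac nr(z+z^2)\bigr)^r$, with equality if $2d\mid n$.
\item If $k<d$ or $2d\mid n$, then every extremal set lies on a Lenz system.
\end{enumerate}
In particular, $S^k_d(n)=\binom{r}{k-r}(n/r)^r+O(n^{r-1})$.
\end{theorem}

The restriction $k<d$ in item (i) is necessary. If $k=d$ and $n\equiv1\pmod{2d}$, the maximum of $F_d$ is $((n-1)/r)^r$. This is already attained by $n-1$ points, and the remaining point can complete a further simplex.

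Our second result shows that the exponent $d/2$ does not persist for full-dimensional simplices. Here $d$ may have either parity.

\begin{theorem}
\label{thm:full}
For $d\geq d_0$ and $c=10^{-8}$,
\[\Omega\bigl(n^{\lfloor(d+2)/3\rfloor}\bigr)\leq S^{d+1}_d(n)\leq O\bigl(n^{(1/2-c)d}\bigr).\]
\end{theorem}

We have not optimized the constants $12$, $d_0$ and $c$, and the true exponent in Theorem~\ref{thm:full} remains open. Frankl and Kupavskii~\cite{FK} proved the bound $O(n^{(d+2)/3+\eps})$ for unit $d$-simplices in $K_{t,t}$-free unit distance graphs, which suggests that the lower bound is closer to the truth. We do not prove an analogue of Theorem~\ref{thm:exact} in odd dimensions.

As in~\cite{Sw09,CDL,CL}, the exact result follows from a stability theorem. We obtain stability by comparing the sparse problem with the dense problem for $k=r$.

\begin{theorem}
\label{thm:stability}
Let $(d,k)$ be admissible. Every set $X$ of $n$ points in $\RR^d$ satisfies
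\begin{equation}
\label{eq:compare}
N_k(X)\leq\binom{r}{k-r}N_r(X)+o(n^r).
\end{equation}
Consequently, if $N_k(X)\geq S^k_d(n)-o(n^r)$, then there is a Lenz system each of whose circles contains $n/r+o(n)$ points of $X$.
\end{theorem}

Let us outline the proof. Agarwal and Sharir~\cite{AS02} showed that partitioning the vertex classes in turn leads to a linear program governed by dimensions and orthogonality relations, and Frankl and Kupavskii~\cite{FK} developed this approach. We use a program of the same kind, attached to a manifold that carries many of the simplices. Before solving it, we discard every vertex that is determined by the others. Each remaining vertex can then move perpendicularly to the simplex. Two trace inequalities, in the spirit of Welch's bound~\cite{We74}, show that for $k\leq d-12$ the value of the program is at most $d/2-1/20$, unless the manifold lies on a Lenz system. For larger $k$, an entropy argument shows that twelve vertices can be forgotten at the small cost $n^{O(1/\sqrt d)}$.

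Section~\ref{sec:prelim} sets up the partitioning and entropy tools. Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:stability}, and Section~\ref{sec:number} those of Theorems~\ref{thm:exact} and~\ref{thm:full}.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Families and carriers}
A \emph{family} indexed by a $k$-element set $K$ is a non-empty finite set $\cF$ of tuples $x=(x_i)_{i\in K}$, each of which forms a regular simplex in $\RR^d$. The vectors $x_i-x_j$ are the \emph{edges} of $x$, and $\sigma=\sigma(x)$ is its squared side length. For $J\subseteq K$ let $x_J=(x_j)_{j\in J}$ and $\cF_J=\{x_J:x\in\cF\}$. Let $n_i(\cF)$ be the number of values taken by $x_i$, and let $h(\cF)=\max_in_i(\cF)$. A \emph{Lenz family} is a family contained in the product of the $r$ circles of a Lenz system.

We argue with sequences of families, with $d$ and $K$ fixed. The index of the sequence is suppressed, and we pass to subsequences freely. A sequence of semialgebraic sets is \emph{tame} if its members are described by boundedly many polynomials of bounded degree. We use the following standard facts~\cite{BCR98,BPR06}. Images and fibers of tame sets under fixed polynomial maps are tame, and finite tame sets have bounded size. A tame set lies in an algebraic set of the same dimension and bounded degree. A tame set can be split into boundedly many tame connected real analytic manifolds, on each of which finitely many given polynomial maps have constant rank.

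\begin{lemma}
\label{lem:carrier}
For every sequence of families $\cF$ there is, along a subsequence, a tame sequence of connected analytic manifolds $V$ consisting of regular simplices such that
\begin{enumerate}[(i)]
\item $|\cF\cap V|=\Omega(|\cF|)$;
\item $|\cF\cap W|=o(|\cF|)$ for every tame $W$ with $\dim W<\dim V$;
\item for each $J\subseteq K$, the maps $x_J$ and $(x_J,\sigma)$ have constant rank on $V$, and these ranks do not change along the sequence.
\end{enumerate}
If $\sigma$ is constant on $\cF$, we may take it to be constant on $V$.
\end{lemma}
\begin{proof}
Among the tame sequences $W$ with $\limsup|\cF\cap W|/|\cF|>0$, choose one of least dimension. Intersect it with the set of regular simplices, of the given size if $\sigma$ is constant on $\cF$, and split it into manifolds as above. One piece satisfies (i) and (iii) along a subsequence, and (ii) follows from minimality.
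\end{proof}

We call $V$ a \emph{carrier} of $\cF$, and $\rk$ denotes the rank of a map on $V$. Put $\lambda_j=\rk x_j$. At a given point of $V$, let $T_j\subseteq\RR^d$ be the image of the differential of $x_j$, so that $\dim T_j=\lambda_j$. Distinct indices $i,j$ are \emph{partners}, written $i\sim j$, if $\rk(x_i,x_j)<\lambda_i+\lambda_j$. An index $j$ is \emph{determined} if $\rk x_{K\setminus\{j\}}=\dim V$. In that case forgetting $x_j$ is a boundedly-many-to-one map on $V$.

\begin{lemma}
\label{lem:tangent}
Suppose that $\sigma$ is constant on $V$, and fix $x\in V$.
\begin{enumerate}[(i)]
\item If distinct $i,j$ are not partners, then $T_j\perp x_j-x_i$ and $T_j\perp T_i$.
\item Let $j\in S\subseteq K$, and let $N$ be the orthogonal complement of the edges of $x_S$. Then $\dim N=d+1-|S|$. If $j$ has $\delta_j$ partners in $S$, then $\lambda_j\leq\delta_j+\dim(T_j\cap N)$.
\end{enumerate}
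\end{lemma}
\begin{proof}
Locally $x_i$ and $x_j$ range over manifolds $Y_i$ and $Y_j$ of dimensions $\lambda_i$ and $\lambda_j$. If $i,j$ are not partners, the pair $(x_i,x_j)$ locally fills $Y_i\times Y_j$, so
\begin{equation}
\label{eq:product}
\|y-z\|^2=\sigma\qquad\text{for all nearby }y\in Y_j,\ z\in Y_i.
\end{equation}
Differentiating in $y$ and then in $z$ gives (i). The space $T_j\cap N$ is cut out of $T_j$ by the edges of $x_S$ at $x_j$. By (i), only the edges to partners impose a condition, which gives (ii).
\end{proof}

\subsection{Polynomial partitioning}
We need two known results. First, by Guth and Katz~\cite{GK15}, for every finite multiset in $\RR^\rho$ and every $D\geq1$ there is a non-zero polynomial of degree at most $D$ such that each connected component of the complement of its zero set contains an $O(D^{-\rho})$ fraction of the multiset. These components are called cells. Second, a real algebraic set of dimension $a$ and bounded degree meets $O(D^a)$ cells~\cite{BB12}.

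Call the maps $x_j$, $(x_j,\sigma)$ and $\sigma$ \emph{probes}. For a probe $\phi$ and $i\in K$ put
\[g_i(\phi)=\rk\phi+\rk x_i-\rk(\phi,x_i)\geq0.\]
Thus $g_j(x_j)=\lambda_j$, and for $i\neq j$ we have $g_i(x_j)\geq1$ exactly when $i\sim j$. A \emph{move} assigns a fixed weight $u_\phi\geq0$ to each probe. Its \emph{cost} is $\sum_\phi u_\phi\rk\phi$, and its \emph{gain at $i$} is $\sum_\phi u_\phi g_i(\phi)$.

\begin{lemma}
\label{lem:move}
Let $V$ be a carrier of $\cF$, and consider a move with cost $c$ and gains $g_i$. There is a constant $C$ such that for every fixed $D\geq1$, and far enough along the sequence, some $\cF'\subseteq\cF\cap V$ satisfies
\[|\cF'|\geq C^{-1}D^{-c}|\cF|\qquad\text{and}\qquad n_i(\cF')\leq CD^{-g_i}n_i(\cF)\quad\text{for all }i.\]
\end{lemma}
\begin{proof}
Let $\phi$ be a probe of rank $\rho\geq1$, and let $\cG\subseteq\cF\cap V$ have size $\Omega(|\cF|)$. The constants in this paragraph depend only on the sequence $V$. Choose $\rho$ coordinates of $\phi$ that give a map $\psi:V\to\RR^\rho$ whose image has non-empty interior, and partition the multiset $\psi(\cG)$ by a polynomial of degree at most $D$. As $V$ is connected and analytic, the preimage of the zero set has smaller dimension than $V$. For fixed $D$ it is tame, so it contains $o(|\cG|)$ members of $\cG$. The rest of $\cG$ is split into $O(D^\rho)$ subfamilies $\cG_\tau$, each of size $O(D^{-\rho}|\cG|)$. The image under $\psi$ of a fiber of $x_i$ is tame and has dimension at most $\rho-g_i(\phi)$. Hence
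\[\sum_\tau n_i(\cG_\tau)=O\bigl(D^{\rho-g_i(\phi)}n_i(\cG)\bigr).\]
If $C'$ is large enough, the $\cG_\tau$ with $|\cG_\tau|<D^{-\rho}|\cG|/C'$, or with $n_i(\cG_\tau)>C'D^{-g_i(\phi)}n_i(\cG)$ for some $i$, together contain at most half of $\cG$. So some $\cG_\tau$ has neither defect.

Start with $\cG=\cF\cap V$ and apply this step to each probe in turn, with $D^{u_\phi}$ in place of $D$.
\end{proof}

\subsection{A crude bound and its entropy form}
\begin{lemma}
\label{lem:crude}
For every $\eps>0$, each family $\cF$ on which $\sigma$ is constant satisfies
\[|\cF|=O\Bigl(h(\cF)^{(d+1-k)/2+\eps}\prod_{i\in K}n_i(\cF)^{1/2}\Bigr).\]
\end{lemma}
\begin{proof}
Suppose that the ratio of the two sides tends to infinity along a sequence. Replace each $\cF$ by a subfamily that maximizes this ratio, and take a carrier. Note that $h(\cF)\to\infty$. Let $J$ be a maximal set of indices with $\lambda_j\geq1$ no two of which are partners. Give weight $1$ to each probe $x_j$ with $j\in J$. The cost is $c=\sum_{j\in J}\lambda_j$. The gain is at least $1$ at every $i$ with $\lambda_i\geq1$, and the other $x_i$ are constant on the carrier.

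Apply Lemma~\ref{lem:tangent} with $S=K$. The spaces $T_j\cap N$ with $j\in J$ are pairwise orthogonal, so the sum of the gains is at least
\[\sum_{j\in J}(\lambda_j+\delta_j)\geq2c-\dim N=2c-(d+1-k).\]
The subfamily given by Lemma~\ref{lem:move} has $h(\cF')\leq CD^{-1}h(\cF)$. Its ratio therefore exceeds that of $\cF$ by a factor $\Omega(D^\eps)$, which contradicts maximality for large $D$.
\end{proof}

For random variables defined on tuples from an $n$-point set, $H$ denotes Shannon entropy with logarithms to base $n$. Let $x$ be a random regular simplex in such a set, and let $Z$ be a random variable that determines $\sigma(x)$. Then
\begin{equation}
\label{eq:entropy}
H(x\mid Z)\leq\frac12\sum_{i\in K}H(x_i\mid Z)+\frac{d+1-k}{2}+o(1).
\end{equation}
To see this, fix the value of $Z$. Let $q_i$ be the probability of the value taken by $x_i$, and put $a_i=\min\{\lceil\log_2(1/q_i)\rceil,\lceil\log_2n\rceil\}$. The vector $(a_i)_{i\in K}$ has entropy $o(1)$. Given this vector, $x_i$ takes at most $2^{a_i}$ values, and the mean of $\log_n2^{a_i}$ is at most $H(x_i)+o(1)$. Now apply Lemma~\ref{lem:crude} for each value of the vector and average.

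\begin{lemma}
\label{lem:forget}
Let $d\geq30$, $d-11\leq k\leq d+1$ and $m\leq k-2$. Let $\cF$ be a family in an $n$-point set, with $n$ large. Then $|\cF_J|\geq n^{-\delta}|\cF|$ for some $J\subseteq K$ of size $k-m$, where $\delta=7+2m^2/d$. If $m\leq\lfloor\sqrt d\rfloor$, we may also take $\delta=9m/\lfloor\sqrt d\rfloor$.
\end{lemma}
\begin{proof}
Let $x$ be uniform in $\cF$, and let $G(m)$ be the average of $H(x\mid x_J)$ over all $J$ of size $k-m$. Since $\log_n|\cF_J|\geq H(x_J)=\log_n|\cF|-H(x\mid x_J)$, it suffices to show $G(m)\leq\delta$.

By the chain rule, $G(m)-G(m-1)$ is the average of $H(x_i\mid x_J)$ over $|J|=k-m$ and $i\notin J$. This increases with $m$, so $G$ is convex, with $G(0)=0$. For $m\leq k-2$ the tuple $x_J$ determines $\sigma$, and \eqref{eq:entropy} gives
\[G(m)\leq\frac m2\bigl(G(m)-G(m-1)\bigr)+7.\]
Equivalently, $(m-2)(G(m)-7)\geq m(G(m-1)-7)$. Thus $(G(m)-7)/(m(m-1))$ is non-decreasing for $2\leq m\leq k-2$. As $G(k-2)\leq k-2$, we obtain $G(m)\leq7+m^2/(k-3)\leq7+2m^2/d$. In particular $G(\lfloor\sqrt d\rfloor)\leq9$, and the last assertion follows from convexity.
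\end{proof}

\section{The structure of a nearly extremal point set}
\label{sec:structure}
\subsection{Cheap moves}
The following lemma is the geometric core of the paper.

\begin{lemma}
\label{lem:cheap}
Let $m\geq12$ and $3\leq k\leq d-m$. Let $V$ be a carrier with no determined index, and put $S_0=\{j:\lambda_j=1\}$.
\begin{enumerate}[(i)]
\item If $\sigma$ is not constant on $V$, then some move has all gains at least $1$ and cost at most $d/2-m/50$.
\item If $\sigma$ is constant on $V$, then no $j\in S_0$ has a partner. Moreover, some move has all gains at least $1$, gives weight $1$ to $x_j$ for each $j\in S_0$, and has cost at most
\[\frac{d+1}{2}-\frac{m+1-|S_0|}{20}.\]
\item If $d=2r$, then the move in (ii) has cost at most $r-1/20$, unless $k=r$ and $V$ lies in the product of the circles of a Lenz system.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $j$ is not determined, at every point of $V$ some non-zero tangent vector moves only $x_j$. In particular $\lambda_j\geq1$ for all $j$.

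\smallskip
\emph{Item (i).} Let $A$ be the set of indices $j$ with $\rk(x_j,\sigma)=\lambda_j+1$, and put $a=|A|$. For $i\notin A$ we have $g_i(\sigma)=1$. For $j\in A$ the probe $\phi_j=(x_j,\sigma)$ has $g_j(\phi_j)=\lambda_j$. It also has $g_i(\phi_j)\geq1$ for $i\neq j$, since otherwise $\sigma$ could vary while $x_i$ and $x_j$ stay fixed.

If some $j\in A$ has $\lambda_j+1\leq d/2-m/50$, give weight $1$ to $\phi_j$ alone. Otherwise $d/3\leq\lambda_j\leq d$ for all $j\in A$. In that case give weight $1$ to $\sigma$, and weight
\[u_j=\frac{d}{(d+a-1)\lambda_j}\geq\frac1{d+a-1}\]
to $\phi_j$ for each $j\in A$. The gain at $j\in A$ is at least $d/(d+a-1)+(a-1)/(d+a-1)=1$, and the gain at $i\notin A$ is at least $1$. Since $a\leq d-m$, the cost is at most
\[1+\frac{a(d+3)}{d+a-1}\leq1+\frac{d+3}{2}-\frac{m-1}{4}\leq\frac d2-\frac m{50}.\]

\smallskip
\emph{Item (ii).} Fix $x\in V$. A tangent vector that moves only $x_j$ preserves all distances, so it moves $x_j$ perpendicularly to every edge. If $j\in S_0$, this motion spans $T_j$, so $j$ has no partner.

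Let $M$ be the symmetric matrix with $M_{jj}=\lambda_j$, with $M_{ij}=1$ for $i\sim j$, and with zeros elsewhere. Choose $u\geq0$ minimizing $\frac12u^{\top}Mu-\sum_ju_j$. The minimum exists because $M$ has non-negative entries and a positive diagonal. Writing $t_j=\lambda_ju_j$, the optimality conditions are
\begin{equation}
\label{eq:lcp}
t_j+\sum_{i\sim j}u_i\geq1\quad\text{for all $j$, with equality if $u_j>0$.}
\end{equation}
Give weight $u_j$ to the probe $x_j$. All gains are at least $1$, the cost is $c=\sum_jt_j$, and $u_j=t_j=1$ for $j\in S_0$.

Let $S$ be the support of $u$ and $S_1=S\setminus S_0$. Let $N$ be the orthogonal complement of the edges of $x_S$, and put
\[W=\sum_{j\in S_1}T_j,\qquad e=\dim(W\cap N),\qquad\nu_j=\dim(T_j\cap N).\]
The perpendicular motions show that $\nu_j\geq1$ for all $j\in S$. By Lemma~\ref{lem:tangent}(i), $W$ is orthogonal to the edges of $x_{S_0}$. These edges and at most $|S_1|$ further ones span all edges of $x_S$, so
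\begin{equation}
\label{eq:dimW}
\dim W\leq|S_1|+e.
\end{equation}

\begin{claim}
\label{cl:trace}
$\sum_{j\in S_1}(2t_j-1)\leq\frac9{10}e$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:trace}]
All sums in this proof run over $S_1$. Denote the left-hand side by $\Sigma$, and put $E=\sum u_jt_j$. Given subspaces $E_j\subseteq T_j$ with orthogonal projections $P_j$, let $B=\sum u_jP_j$. We have $\tr(P_iP_j)\leq\dim E_j$ always, and $P_iP_j=0$ for distinct non-partners. Hence \eqref{eq:lcp} yields
\begin{equation}
\label{eq:trace}
\tr B=\sum u_j\dim E_j,\qquad\tr B^2\leq\sum u_j(1-t_j+u_j)\dim E_j.
\end{equation}

First take $E_j=T_j\cap N$, and view $B$ as an operator on $W\cap N$. From $\tr(B-I)^2\geq0$ and \eqref{eq:trace} we obtain
\[\sum u_j\nu_j\leq e-\sum u_j\nu_j(t_j-u_j)\leq e-\frac E2,\]
where we used $\nu_j\geq1$ and $u_j\leq t_j/2$. With $\delta_j$ the number of partners of $j$ in $S$, \eqref{eq:lcp} and Lemma~\ref{lem:tangent}(ii) give
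\begin{equation}
\label{eq:first}
\Sigma=\sum_j\Bigl(t_j-\sum_{i\sim j}u_i\Bigr)=\sum u_j(\lambda_j-\delta_j)\leq\sum u_j\nu_j\leq e-\frac E2.
\end{equation}

Next take $E_j=T_j$, and view $B$ as an operator on $W$. From $\tr(B-I/2)^2\geq0$, \eqref{eq:trace} and \eqref{eq:dimW} we obtain $\sum t_j^2\leq E+(|S_1|+e)/4$. Since $2t-1\leq2t^2-1/2$ for all real $t$, it follows that
\begin{equation}
\label{eq:second}
\Sigma\leq2E+\frac e2.
\end{equation}
Adding four times \eqref{eq:first} to \eqref{eq:second} gives $5\Sigma\leq9e/2$.
\end{proof}

By the claim,
\begin{equation}
\label{eq:cost}
2c\leq|S|+|S_0|+\tfrac9{10}e.
\end{equation}
The lines $T_j$ with $j\in S_0$ and the space $W\cap N$ are pairwise orthogonal subspaces of $N$. Therefore $|S|+|S_0|+e\leq d+1$, and
\[2c\leq d+1-\frac{d+1-|S|-|S_0|}{10}\leq d+1-\frac{m+1-|S_0|}{10}.\]

\smallskip
\emph{Item (iii).} If $|S_0|\leq1$, then (ii) gives $c\leq r-1/10$. Assume $|S_0|\geq2$. For $a\in S_0$ the vertex $x_a$ locally traces an arc. Let $\kappa_a$ be the second derivative of this arc with respect to arc length, so that $\kappa_a\perp T_a$. Differentiating \eqref{eq:product} twice along the arc, and then in the other variable, gives
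\[\langle\kappa_a,x_j-x_a\rangle=1,\qquad\kappa_a\perp T_j,\qquad\kappa_a\perp\kappa_b\qquad(j\neq a,\ b\in S_0\setminus\{a\}).\]

Fix distinct $a,b\in S_0$, and suppose that $\kappa_a$ lies in the span of the edges of $x_S$. By the first identity it is then a positive multiple of $\bar x-x_a$, where $\bar x$ is the centroid of $x_S$. But $\langle\kappa_b,\bar x-x_a\rangle=-1/|S|$, which contradicts $\kappa_a\perp\kappa_b$. So $\kappa_a$ has a non-zero projection to $N$. This projection is orthogonal to $W\cap N$ and to every $T_j$ with $j\in S_0$. Hence $|S|+|S_0|+e\leq d$, and \eqref{eq:cost} gives $c\leq r-e/20$.

If $S_1\neq\emptyset$, then $e\geq1$ and we are done. Otherwise $c=|S_0|$, and we are done unless $|S_0|=r$. In that case the $T_a$ and $\kappa_a$ with $a\in S_0$ span $\RR^d$. Any further index $j$ would have $T_j=0$, so $k=r$.

By \eqref{eq:product}, the affine hulls of the $r$ arcs have pairwise orthogonal direction spaces $U_a$, and each arc lies on a sphere. So the $U_a$ are planes, $\RR^d=\bigoplus U_a$, and each arc lies on a circle $C_a$. The points of the other arcs have the same $U_a$-component as the center of $C_a$. Thus the circles are concentric. Any two of their squared radii add up to $\sigma$, and $r\geq3$, so the radii are equal. By analyticity all of $V$ lies in $\prod C_a$.
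\end{proof}

\subsection{Finding a Lenz system}
For $\beta>0$ put $\Phi_\beta(\cF)=|\cF|/h(\cF)^\beta$. After passing to a subsequence, we may assume for a sequence of families $\cG$ that each ratio $n_i(\cG)/h(\cG)$ converges. We call the index $i$ \emph{large} if this limit is positive.

\begin{lemma}
\label{lem:reduce}
Let $\beta\geq3$ and suppose $\Phi_\beta(\cF)\to\infty$. Along a subsequence there are $J\subseteq K$ with $|J|>\beta$, families $\cG\subseteq\cF_J$ with $\Phi_\beta(\cG)=\Omega(\Phi_\beta(\cF))$, and a carrier $V\supseteq\cG$ such that
\begin{enumerate}[(i)]
\item no index in $J$ is determined;
\item every move with gain at least $1$ at all large indices has cost at least $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $\cF$ by a subfamily that maximizes $\Phi_\beta$, take a carrier $V$, and let $\cG=\cF\cap V$. If some index $j$ is determined, then $\Phi_\beta(\cG_{K\setminus\{j\}})=\Omega(\Phi_\beta(\cF))$, and we start again with $\cG_{K\setminus\{j\}}$. More than $\beta$ indices remain at every stage, since $\Phi_\beta\to\infty$. So we eventually reach (i).

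Suppose that a move as in (ii) has cost $c<\beta$. For fixed $D$, Lemma~\ref{lem:move} applied to $\cG$ gives $\cG'$ with $|\cG'|\geq C^{-1}D^{-c}|\cG|$ and $h(\cG')\leq CD^{-1}h(\cG)$. Thus $\Phi_\beta(\cG')=\Omega(D^{\beta-c}\Phi_\beta(\cG))$. For large $D$ this contradicts the last choice of a maximizing subfamily.
\end{proof}

For the rest of this section let $d=2r\geq14$, $\gamma=1/25$ and $\Phi=\Phi_{r-\gamma}$. Combining Lemma~\ref{lem:reduce} with Lemma~\ref{lem:cheap} for $m=12$ gives the following.

\begin{lemma}
\label{lem:lenz}
If $k\leq d-12$ and $\Phi(\cF)\to\infty$, then along a subsequence some $\cF_J$ contains a Lenz family $\cG$ with $\Phi(\cG)=\Omega(\Phi(\cF))$. \qed
\end{lemma}

Such a family has $|\cG|\leq t^r$, where $t=h(\cG)$. Hence
\begin{equation}
\label{eq:size}
t^\gamma\geq\Phi(\cG)\qquad\text{and}\qquad\frac{|\cG|}{t^{r-1}}=\Phi(\cG)\,t^{1-\gamma}\geq\Phi(\cG)^{1/\gamma}.
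\end{equation}

Given an $n$-point set $X$, call a circle \emph{rich} if it contains at least $n^{0.9}$ points of $X$. Two circles share at most two points, so there are $O(n^{0.1})$ rich circles. Call a point \emph{exceptional} if it lies on two rich circles. There are $O(n^{0.2})$ exceptional points.

\begin{proposition}
\label{prop:main}
Suppose that $k\leq d-12$, or that $d\geq d_0$ and $k\leq d$. Let $\cF$ be a sequence of families in $n$-point sets $X$, with $n\to\infty$. Then $|\cF|=O(n^r)$. If $|\cF|=\Omega(n^r)$, then along a subsequence some $\cF_J$ contains a Lenz family of size $\Omega(n^r)$.
\end{proposition}
\begin{proof}
First let $k\leq d-12$. If $|\cF|=\Omega(n^r)$, then Lemma~\ref{lem:lenz} and \eqref{eq:size} give a Lenz family $\cG$ with
\[n^\gamma\geq t^\gamma\geq\Phi(\cG)=\Omega(|\cF|/n^{r-\gamma}).\]
This rules out $|\cF|/n^r\to\infty$ along any subsequence. It also gives $t=\Omega(n)$, and hence $|\cG|=\Omega(n^r)$.

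Now let $d\geq d_0$ and $d-12<k\leq d$, and use induction on $k$. Call $x\in\cF$ \emph{good} if, for some $J$ of size $r$, the points $x_j$ with $j\in J$ are not exceptional and lie one on each circle of a Lenz system of rich circles.

\begin{claim}
\label{cl:good}
For large $n$, fewer than $n^{r-\gamma/100}$ members of $\cF$ are not good.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:good}]
Suppose otherwise, and apply Lemma~\ref{lem:forget} with $m=12$ to the tuples that are not good. As $d\geq d_0$, we obtain a projection with $k-12$ indices and at least $n^{r-\gamma/50}$ members. It satisfies $\Phi\geq n^{0.98\gamma}$. Lemma~\ref{lem:lenz} and \eqref{eq:size} give a Lenz family $\cG$ with $|\cG|=\Omega(n^{0.98}t^{r-1})$, where $t=h(\cG)$. So all its circles are rich. Only $O(n^{0.2}t^{r-1})$ of its tuples contain an exceptional point. Any other tuple of $\cG$ is the projection of a tuple that was assumed not to be good, and it witnesses that this tuple is good.
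\end{proof}

Let $x$ be good, with circles $C_j\ni x_j$ for $j\in J$, and pick $l\notin J$. The side length of $x$ is $\sqrt2$ times the radius, so $x_l$ is not the center. Hence, with the center as origin, $x_l$ has a non-zero component in the plane of some $C_j$. The vertices $x_i$ with $i\in J\setminus\{j\}$ determine their rich circles, and these determine $C_j$ and the side length. Given $x_l$, there are then at most two possibilities for $x_j$.

Split the good tuples into $O(1)$ classes according to $(J,l,j)$. On each class, forgetting $x_j$ is at most two-to-one. Both assertions now follow from Claim~\ref{cl:good} and the case $k-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}
We first count the simplices on a Lenz system of unit circles. A circle contains at most three vertices of a regular simplex. So for $k\geq4$ every such simplex meets two circles, has side $\sqrt2$, and has at most two vertices on each circle. Among $m$ points on a unit circle, the pairs at distance $\sqrt2$ form disjoint paths and $4$-cycles. There are at most $p(m)$ such pairs, and this bound is attained. Consequently, with $n_i$ points on the $i$th circle, the largest possible number of regular $(k-1)$-simplices is $F_k(n_1,\dots,n_r)$. In particular,
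\begin{equation}
\label{eq:lower}
S^k_d(n)\geq\max_{n_1+\dots+n_r=n}F_k(n_1,\dots,n_r)=\binom r{k-r}\Bigl(\frac nr\Bigr)^r+O(n^{r-1}).
\end{equation}

Call a regular $(k-1)$-simplex in $X$ \emph{standard} if it has no exceptional vertex, lies on a Lenz system of rich circles, and meets all $r$ of these circles.

\begin{claim}
\label{cl:standard}
All but $o(n^r)$ regular $(k-1)$-simplices in $X$ are standard.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:standard}]
Suppose that along some sequence the non-standard simplices number $\Omega(n^r)$. By Proposition~\ref{prop:main} there is a Lenz family $\cG\subseteq C_1\times\dots\times C_r$ of size $\Omega(n^r)$, each member of which extends to a non-standard simplex. The circles are rich, and we may assume that they are unit circles centered at the origin. Each $y\in\cG$ has an extension containing a vertex $v\in X$ that is exceptional or lies off the circles.

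If $v$ is exceptional and lies on $C_a$, then $y_a=v$ or $\|y_a-v\|=\sqrt2$. This accounts for $O(n^{r-0.8})$ tuples $y$. Suppose instead that $v$ lies off the circles. If $v$ were in the plane of $C_a$, then $\|v-y_b\|=\sqrt2$ for $b\neq a$ would force $v\in C_a$. So $v$ has non-zero components in two of the planes, and it leaves at most four choices for the two corresponding entries of $y$. This accounts for $O(n^{r-1})$ tuples. Altogether $|\cG|=o(n^r)$, a contradiction.
\end{proof}

Consider a Lenz system of rich circles, and let $m_1,\dots,m_r$ be the numbers of non-exceptional points of $X$ on them. A standard simplex on this system uses a pair of points from $k-r$ of the circles and one point from each of the others. So there are at most $\binom r{k-r}m_1\cdots m_r$ of them. The product $m_1\cdots m_r$ counts regular $(r-1)$-simplices in $X$, and distinct systems give distinct simplices. Summing over all systems proves \eqref{eq:compare}.

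If $N_k(X)\geq S^k_d(n)-o(n^r)$, then \eqref{eq:compare} and \eqref{eq:lower} give $N_r(X)\geq(n/r)^r-o(n^r)$. Theorem~\ref{thm:CDL} with $k=r$ completes the proof. \qed

\section{The number of regular $(k-1)$-simplices}
\label{sec:number}
\subsection{Proof of Theorem~\ref{thm:exact}}
Let $X$ be an extremal set of $n$ points. By Theorem~\ref{thm:stability} there is a Lenz system $C_1,\dots,C_r$ with $n_i=|X\cap C_i|=n/r+o(n)$. We may assume that the $C_i$ are unit circles centered at the origin. Let $A_0$ be the set of points of $X$ off the circles, and let $a=|A_0|=o(n)$.

\begin{claim}
\label{cl:stray}
At most $O(a^2n^{r-2})$ regular $(k-1)$-simplices in $X$ meet $A_0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:stray}]
Consider such a simplex, and let $T\neq\emptyset$ be its set of vertices in $A_0$. Let $I$ be the set of indices $i$ such that the simplex meets $C_i$ and every point of $T$ is orthogonal to the plane of $C_i$. Then $|I|\leq r-2$. Indeed, otherwise the side length is $\sqrt2$, and the points of $T$ are unit vectors orthogonal to $r-1$ of the planes, so they lie on the remaining circle.

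Fix $I$ and $|T|$. Choose $a$ auxiliary points on each $C_i$ with $i\in I$. Any set $T$ that occurs, together with one auxiliary point from each of these circles, forms a regular simplex with $|T|+|I|\leq k$ vertices. These simplices lie in a set of $O(a)$ points, so by Proposition~\ref{prop:main} there are $O(a^r)$ of them. Hence there are $O(a^{r-|I|})$ choices for $T$.

The set $T$ determines the side length. This is clear if $|T|\geq2$. If $|T|=1$, the other $k-1\geq4$ vertices meet two circles, so the side is $\sqrt2$. If the simplex meets $C_i$ with $i\notin I$, then some point of $T$ has a non-zero component in the plane of $C_i$, which leaves at most two possible vertices on $C_i$. For each $i\in I$ there are $O(n)$ choices for the vertices on $C_i$. The total is $O(a^{r-|I|}n^{|I|})=O(a^2n^{r-2})$.
\end{proof}

We conclude that
\begin{equation}
\label{eq:upper}
S^k_d(n)\leq F_k(n_1,\dots,n_r)+O(a^2n^{r-2}).
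\end{equation}

Suppose first that $k<d$. Since $p$ is non-decreasing and $r-1\leq k-1\leq2(r-1)$,
\[F_k(n_1+a,n_2,\dots,n_r)-F_k(n_1,\dots,n_r)\geq a\cdot[z^{k-1}]\prod_{i=2}^r\bigl(1+n_iz+p(n_i)z^2\bigr)=\Omega(an^{r-1}).\]
As $a=o(n)$, comparing \eqref{eq:lower} with \eqref{eq:upper} shows that $a=0$ for large $n$. This proves (i), and (iii) for $k<d$. Next, $F_k$ is at most $[z^k]\prod_i(1+n_i(z+z^2))$, which is a non-negative combination of elementary symmetric polynomials in the $n_i$. By Maclaurin's inequality it is largest when all $n_i$ equal $n/r$. If $2d\mid n$, then $p(n/r)=n/r$ and equality is attained. This proves (ii) for $k<d$.

Now let $k=d$. Then
\[F_d(n_1,\dots,n_r)\leq\Bigl(\frac{n-a}{r}\Bigr)^r\leq\Bigl(\frac nr\Bigr)^r-\Omega(an^{r-1}).\]
By \eqref{eq:upper} we have $S^d_d(n)\leq(n/r)^r$ for large $n$, with strict inequality if $a>0$. If $2d\mid n$, the value $(n/r)^r$ is attained on a Lenz system. This proves (ii) and (iii) for $k=d$. The asymptotic formula follows from (ii) and \eqref{eq:lower}. \qed

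\subsection{Proof of Theorem~\ref{thm:full}}
For the lower bound, take a regular $d$-simplex and select one pair and $\lfloor(d-1)/3\rfloor$ triples of its vertices, all disjoint. The affine hull of each triple has a plane as its direction space, and we rotate the triple in this plane about its centroid. We rotate the pair about the affine hull of the other $d-1$ vertices. Each of these rotations fixes all vertices outside its own group, as well as their rotated images. So the groups can be rotated independently without changing any distance. Taking $\Omega(n)$ positions for each group gives $\Omega(n^{\lfloor(d+2)/3\rfloor})$ simplices.

For the upper bound, put $m=\lceil d/10^4\rceil$ and $m'=\lceil m/2\rceil$. Let $X$ be a set of $n$ points, with $n$ large. In this subsection a \emph{rich curve} is an irreducible algebraic curve of degree at most $\log n$ that contains at least $n^{0.9}$ points of $X$. Two such curves share at most $\log^2n$ points, so there are $O(n^{0.1})$ of them.

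Call an ordered regular $d$-simplex $x$ in $X$ \emph{reducible} if there is a set $J$ of $m'$ indices with the following property. For each $j\in J$ there are a rich curve $\Gamma_j\ni x_j$ and two indices $i\notin J$ for which $\Gamma_j$ is not contained in the sphere through $x_j$ centered at $x_i$.

\begin{claim}
\label{cl:reducible}
There are $O(n^{(1/2-c)d})$ reducible simplices.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:reducible}]
Fix the side length, the set $J$, the curves $\Gamma_j$, and the two indices for each $j\in J$. There are $O(n^{2+0.1m'})$ choices. Let $x$ be uniformly distributed over the simplices with these data. For $i\notin J$, let $J_i$ be the set of those $j\in J$ for which $i$ was selected.

By B\'ezout's theorem, $x_i$ determines $x_{J_i}$ up to $n^{o(1)}$ possibilities. Therefore $H(x_i\mid x_J)\leq1-H(x_{J_i})+o(1)$. Each $j\in J$ lies in two of the sets $J_i$, so Shearer's inequality~\cite{CGFS86} gives $\sum_iH(x_{J_i})\geq2H(x_J)$. Applying \eqref{eq:entropy} with $k=d+1$ and $Z=x_J$, we find
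\[H(x)\leq H(x_J)+\frac12\sum_{i\notin J}H(x_i\mid x_J)+o(1)\leq\frac{d+1-m'}{2}+o(1).\]
So there are at most $n^{(d+5)/2-0.4m'+o(1)}$ reducible simplices, which suffices for $d\geq d_0$.
\end{proof}

Suppose that along some sequence with $n\to\infty$, the family $\cF$ of simplices that are not reducible has at least $n^{(1/2-c)d}$ members. For $d\geq d_0$ we have $7+2(m+1)^2/d\leq3cd$. So Lemma~\ref{lem:forget} gives a projection of $\cF$ with $d-m$ indices and at least $n^{d/2-4cd}$ members. Put $\beta=d/2-m/60$. Since $4cd\leq0.024\,m/60$, this projection has $\Phi_\beta\geq n^{0.976\,m/60}$. Let $\cG$ and $V$ be obtained from it by Lemma~\ref{lem:reduce}, and put $t=h(\cG)$.

By Lemma~\ref{lem:cheap}(i), $\sigma$ is constant on $V$. Lemma~\ref{lem:crude} then gives $|\cG|=O(t^{d/2+1})$, that is, $\Phi_\beta(\cG)=O(t^{m/60+1})$. For $d\geq d_0$ and large $n$ it follows that $t\geq n^{0.95}$.

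Let $L\subseteq S_0$ be the set of large indices with $\lambda_j=1$. Take the move of Lemma~\ref{lem:cheap}(ii) and delete the weights on $x_j$ for $j\in S_0\setminus L$. Each deletion lowers the cost by $1$. These indices have no partners, so the gain at every large index is still at least $1$. Lemma~\ref{lem:reduce}(ii) now gives
\[\frac d2-\frac m{60}\leq\frac{d+1}{2}-\frac{m+1-|L|}{20},\]
and hence $|L|\geq2m/3-9\geq m'+1$.

For $j\in L$, the image of $V$ under $x_j$ is a tame set of dimension $1$. Since $V$ is connected and analytic, this image lies on a single irreducible curve $\Gamma_j$ of bounded degree. The curve is rich, because $n_j(\cG)=\Omega(t)$.

Take a tuple of $\cG$ and extend it to a simplex $x\in\cF$. By Lemma~\ref{lem:tangent}, the lines $T_j$ with $j\in L$ are pairwise orthogonal, and $T_j\perp x_j-x_i$ for $i,j\in L$. The edges of $x$ at $x_j$ form a basis of $\RR^d$, so $T_j$ fails to be orthogonal to at least one of them. If it fails for exactly one, then $T_j$ is normal to a facet of $x$. No two facet normals of a regular $d$-simplex are orthogonal, so this happens for at most one $j\in L$.

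For every other $j\in L$ there are two indices $i\notin L$ with $T_j\not\perp x_j-x_i$. For these indices $\Gamma_j$ is not contained in the sphere through $x_j$ centered at $x_i$. Thus $x$ is reducible, a contradiction. Together with Claim~\ref{cl:reducible}, this proves the upper bound. \qed

\end{document}
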